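# A short proof of the Orlik–Strauch theorem, for every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlik and Strauch attach a locally analytic representation $\mathcal F_P^G(M,V)$ of a split $p$-adic reductive group to a module $M$ in category $\mathcal O$ and a smooth representation $V$ of a Levi subgroup. We give a short proof of all parts of their main theorem, including the irreducibility criterion. The main tools are Taylor's formula, the Bruhat decomposition and Jacobson's density theorem. The proof uses no distribution algebras and no case analysis of root systems, and it removes the original restriction on $p$.

## 1. Introduction

### 1.1. The theorem

Let $L\subset K$ be finite extensions of $\mathbb Q_p$, and let $G$ be the group of $L$-points of a split connected reductive group over $L$. Fix a split maximal torus $T$ and a Borel subgroup $B\supset T$, with set of simple roots $\Delta$. Let $P\supset B$ be a parabolic subgroup, with Levi factor $L_P\supset T$ and simple roots $\Delta_P\subset\Delta$. Gothic letters denote Lie algebras, and $U=U(\mathfrak g\otimes_LK)$. Representations are over $K$, "locally analytic" means locally $L$-analytic, and $E'$ is the continuous dual of $E$.

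The category $\mathcal O^{\mathfrak p}_{\rm alg}$ consists of the finitely generated $U$-modules $M$ that are locally $\mathfrak p$-finite and are direct sums of weight spaces $M^\nu$ with $\nu\in X^*(T)$. The action of $\mathfrak p$ integrates uniquely to a locally finite algebraic action of $P$ (see [Ja, II.1.20]). Morphisms respect this action, and $b(um)=(\mathrm{Ad}(b)u)(bm)$ for $b\in P$ and $u\in U$. The largest parabolic subgroup $Q$ with $M\in\mathcal O^{\mathfrak q}_{\rm alg}$ is called *maximal for $M$*.

Let $V$ be a smooth admissible representation of $L_P$, inflated to $P$ and given its finest locally convex topology. Choose a finite-dimensional $P$-stable subspace $W$ generating $M$. Then $\mathrm{Ind}_P^G(W'\otimes V)$ is the space of locally analytic maps $\phi:G\to\mathrm{Hom}(W,V)$ with $\phi(gb)=b^{-1}\phi(g)$ for $b\in P$. The group $G$ acts by left translation. Let $R$ be the action of $U$ on locally analytic functions by right derivatives. By definition, $\mathcal F_P^G(M,V)$ is the closed subrepresentation consisting of those $\phi$ for which
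$$\sum_i (R_{u_i}\phi)(g)(w_i)=0\quad\text{for all }g\in G,\text{ whenever }\sum_i u_iw_i=0\text{ in }M .$$
We identify such a $\phi$ with the well-defined function
$$f:G\times M\to V,\qquad f\Big(g,\sum_i u_iw_i\Big)=\sum_i(R_{u_i}\phi)(g)(w_i).$$

**Theorem A.** *Let $p$ be any prime.*

(i) *$\mathcal F_P^G(M,V)$ is functorial, contravariantly in $M$ and covariantly in $V$.*

(ii) *It is exact in both arguments.*

(iii) *If $Q\supset P$ is parabolic and $M\in\mathcal O^{\mathfrak q}_{\rm alg}$, then canonically $\mathcal F_P^G(M,V)\cong\mathcal F_Q^G(M,\mathrm{ind}_P^QV)$. Here $\mathrm{ind}_P^QV=\mathrm{ind}_{P\cap L_Q}^{L_Q}V$ is the smooth induction.*

(iv) *Let $Q\supset P$ be maximal for $M$. Then $\mathcal F_P^G(M,V)$ is topologically irreducible if and only if $M$ is simple and $\mathrm{ind}_P^QV$ is an irreducible representation of $L_Q$.*

### 1.2. Earlier results

Theorem A is the main theorem of Orlik and Strauch [OS]. They prove (iv) under the following hypothesis.

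> (H) $p>2$ if the root system has a component of type $B$, $C$ or $F_4$, and $p>3$ if it has a component of type $G_2$.

Their work builds on results for principal series in [ST], [Fr] and [OS10]. It was extended to non-algebraic weights in [OS14], by the same method, and to non-split groups by Abe and Herzig [AH]. Both extensions assume (H).

Agrawal and Strauch [AgS] gave a different proof of (i)–(iii), for a larger category of modules and strongly admissible $V$, using modules over distribution algebras. Ardakov and Schmidt [ArS] proved cases of (iv) for all $p$, using equivariant $\mathcal D$-modules on rigid spaces. In these cases $V$ is trivial, $M$ has trivial infinitesimal character, and the associated Schubert variety is smooth and satisfies two further conditions.

To my knowledge, every earlier proof of (iv) for general $M$ follows [OS].

### 1.3. What is new

We give a short, self-contained proof of Theorem A that does not need (H). We deduce (iv) from the following stronger statement, which I have not found in the literature.

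**Theorem B.** *Let $M$ be simple, let $P$ be maximal for $M$, and let $Y\subset\mathcal F_P^G(M,V)$ be a closed $\mathfrak g$-stable subspace. For $g\in G$, let $Y(g)\subset V$ be the span of the values $f(g,m)$ with $f\in Y$ and $m\in M$. Then*
$$Y=\{f\in\mathcal F_P^G(M,V):\ f(g,M)\subset Y(g)\text{ for all }g\in G\}.$$

From [OS] we keep the idea of comparing Banach completions of $M$ with their twists by elements of $G$. For each of their completions, Orlik and Strauch determine exactly which twists are isomorphic [OS, Theorem 5.7]. This requires $p$-adic estimates for relations in simple highest weight modules. These estimates fill their §8 and are the source of (H).

Our main observation is that it suffices to answer this question *in the limit* over all completions. In the limit, the answer is invariant on both sides under the whole non-compact group $P$. The Bruhat decomposition then reduces the question to Weyl group elements, where it is settled by looking at weights. Compactness supplies the uniformity we need (Lemma 5).

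The second simplification is to apply the density theorem directly to Taylor expansions. This replaces the theory of Fréchet–Stein algebras and coadmissible modules, the structure theory of completed distribution algebras, and the separate passage from trivial $V$ to general $V$ in [OS, Theorem 5.8].

Several ingredients have precedents. Lemma 4 is known (see [Fe], [OS10], [St]), and we include a direct proof. Cutting functions in a subrepresentation down to small open sets is the idea behind Emerton's "local" subrepresentations [Em]. The treatment of the smooth factor $V$ is in the spirit of Prasad [Pr].

### 1.4. Standard facts

We use the Poincaré–Birkhoff–Witt theorem (PBW), the Bruhat, Iwasawa and Iwahori decompositions, and the following facts.

**Function spaces** ([Fe], [Em, §2.1]). An element of $C^{an}(G,V)$ is locally a convergent power series with coefficients in a finite-dimensional subspace of $V$. The operators $R_u$ are continuous. The representation $\mathrm{Ind}_P^G(W'\otimes V)$ is locally analytic and of compact type. Consider the Banach space of convergent power series on a polydisc in the big cell, with coefficients in a finite-dimensional subspace of $W'\otimes V$. Extension by zero maps it continuously into this representation.

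**Functional analysis** ([ST, §1], [Sc, §§8–9]). Closed subspaces of spaces of compact type are of compact type, and continuous linear surjections between such spaces are open. The Hahn–Banach theorem holds over $K$.

**Highest weights** ([Hu, §§1.3, 9.3, 9.4]). A simple $M\in\mathcal O^{\mathfrak b}_{\rm alg}$ has a highest weight $\lambda$, with $\dim M^\lambda=1$, and all its weights lie in $\lambda-\mathbb N\Delta$. It belongs to $\mathcal O^{\mathfrak p}_{\rm alg}$ if and only if $\langle\lambda,\alpha^\vee\rangle\ge0$ for all $\alpha\in\Delta_P$.

**Density theorem** ([La, XVII, §3]). Let $E$ be a semisimple module over a ring $A$. An additive map $E\to E$ that commutes with $\mathrm{End}_A(E)$ agrees on any given finite subset of $E$ with the action of an element of $A$.

Fix a split reductive model $\mathbf G$ over $O_L$ compatible with $T$ and $B$. Put $G_0=\mathbf G(O_L)$ and $\mathfrak g_0=\mathrm{Lie}\,\mathbf G$, so that $G=G_0P$. We write $\mathcal F$ or $\mathcal F(M,V)$ for $\mathcal F_P^G(M,V)$.

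## 2. The formal parts: (i) and (iii)

We will use the identity
$$b\exp(tx)=\exp(t\,\mathrm{Ad}(b)x)\,b\qquad(b\in G,\ x\in\mathfrak g,\ t\text{ small}).\tag{1}$$

**Lemma 1.** *$\mathcal F(M,V)$ is the space of functions $f:G\times M\to V$, linear in $m$, such that*

(a) *$f(\cdot,m)$ is locally analytic for each $m$;*

(b) *$f(g,xm)=\frac{d}{dt}f(g\exp(tx),m)\big|_{t=0}$ for $x\in\mathfrak g$;*

(c) *$f(gb,m)=b^{-1}f(g,bm)$ for $b\in P$.*

*Its topology is the coarsest for which all the maps $f\mapsto f(\cdot,m)\in C^{an}(G,V)$ are continuous.*

*Proof.* For $f\in\mathcal F$, conditions (a) and (b) hold by construction, and (c) holds for $m\in W$. If (c) holds for $m$, then (b) and (1) give
$$f(gb,xm)=b^{-1}f\big(g,(\mathrm{Ad}(b)x)bm\big)=b^{-1}f(g,bxm).$$
So (c) holds for all $m$. Conversely, a function satisfying (a)–(c) restricts on $G\times W$ to an element $\phi\in\mathrm{Ind}_P^G(W'\otimes V)$ with $(R_u\phi)(g)(w)=f(g,uw)$, so it lies in $\mathcal F$. The topologies agree because each $R_u$ is continuous. ∎

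This description does not involve $W$ and is functorial in $M$ and $V$. **This proves (i).**

**Proof of (iii).** Setting $f(g,m)=F(g,m)(1)$ defines a continuous $G$-equivariant map
$$\mathcal F_Q^G(M,\mathrm{ind}_P^QV)\to\mathcal F_P^G(M,V),\qquad F\mapsto f.$$
By the open mapping theorem, it suffices to show that this map is bijective. Condition (c) for $Q$ forces
$$F(g,m)(q)=f(gq,q^{-1}m)\qquad(q\in Q),$$
so the map is injective.

Given $f$, define $F$ by this formula. Then $F(g,m)(qb)=b^{-1}F(g,m)(q)$ for $b\in P$. The function $F(g,m)(q)$ is locally analytic in $(g,q)$. By (b), its derivative along $q\exp(tx)$, for $x\in\mathfrak q$, is
$$f(gq,xq^{-1}m)-f(gq,xq^{-1}m)=0.$$
So locally on $G\times Q$ it is independent of $q$.

Now $Q=(Q\cap G_0)P$ and $Q\cap G_0$ is compact. Hence, locally in $g$, the functions $F(g,m)$ lie in a finite-dimensional subspace of $\mathrm{ind}_P^QV$ and depend analytically on $g$. This is (a) for $F$. Condition (b) follows from (1), and (c) is immediate from the formula. ∎

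## 3. Taylor expansions and exactness

### 3.1. Completions

Let $\bar N$ be the unipotent radical of the parabolic subgroup opposite to $P$. Choose an $O_L$-basis $x_1,\dots,x_r$ of $\mathfrak g_0$ consisting of root vectors and elements of $\mathfrak t$, such that $x_1,\dots,x_d$ span $\bar{\mathfrak n}$. We use multi-index notation: $x^a=x_1^{a_1}\cdots x_r^{a_r}$.

For $n\ge0$, let $A_n\subset U$ be the $O_K$-algebra generated by $p^n\mathfrak g_0$. By PBW it has basis $p^{n|a|}x^a$, and it is noetherian because its associated graded ring is a polynomial ring over $O_K$. Let $U_n$ be the completion of $U$ for the norm with unit ball $A_n$. It is a Banach algebra, and $\mathrm{Ad}(g)$ extends to it for $g\in G_0$.

Let $(w_j)$ be a basis of $W$ consisting of weight vectors, and put $\Lambda_n=\sum_jA_nw_j\subset M$. This lattice is spanned by weight vectors. Each $\Lambda_n\cap M^\nu$ is finitely generated over $O_K$, by PBW and three observations:

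- only finitely many monomials in positive root vectors act nontrivially on $W$;
- $\mathfrak t\cap\mathfrak g_0$ acts on each weight space by scalars in $O_L$;
- only finitely many monomials in negative root vectors have a given weight.

So $\Lambda_n$ is the unit ball of a norm on $M$ for which the weight spaces are orthogonal. The completion is the Banach $U_n$-module
$$M_n=\Big\{e=\sum_\nu e_\nu:\ e_\nu\in M^\nu,\ \|e_\nu\|\to0\Big\}.$$
Any other finite generating set of $M$ gives an equivalent norm, and morphisms of $U$-modules are continuous for these norms. We have $M\subset M_{n+1}\subset M_n$, and every weight vector of $M_n$ lies in $M$.

### 3.2. Discs

Put $\gamma(t)=\exp(t_1x_1)\cdots\exp(t_rx_r)$. This is defined for small $t\in L^r$, and for all $t\in L^d=L^d\times\{0\}$.

Let $H_n\subset G_0$ be the kernel of reduction modulo $p^{n+2}$. The Iwahori decomposition reads
$$H_n=\bar N_n\,(H_n\cap P),\qquad \bar N_n=H_n\cap\bar N=\{\gamma(t):t\in(p^{n+2}O_L)^d\}.$$
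Put $D_n=H_nP/P$. The *discs* $gD_n$, for $g\in G_0$, are the orbits of $H_n$ on the compact space $G/P$. For fixed $n$ they form a finite open partition of $G/P$. Any two discs are nested or disjoint. By Lemma 1, multiplication by the indicator function $1_D$ of a disc preserves $\mathcal F$.

Since $|p^{2k}/k!|\le|p|^k$, we can define
$$\iota:\bar N_n\to U_n^\times,\qquad \iota(\gamma(t))=e^{t_1x_1}\cdots e^{t_dx_d}=\sum_{a\in\mathbb N^d}\frac{t^ax^a}{a!}.$$
This map is a homomorphism. Indeed, this can be checked weight by weight, hence in the quotients of $U(\bar{\mathfrak n}\otimes_LK)$ by all weight spaces below a given height. On these finite-dimensional quotients the nilpotent action of $\bar{\mathfrak n}$ integrates to $\bar N$, with $h\in\bar N_n$ acting as multiplication by $\iota(h)$.

From $e^yue^{-y}=e^{\mathrm{ad}\,y}u$ we also get
$$\iota(h)\,u=(\mathrm{Ad}(h)u)\,\iota(h)\qquad(h\in\bar N_n,\ u\in U).\tag{2}$$

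### 3.3. Taylor series

View $\ell\in M_n'\otimes V$ as a continuous map $M_n\to V$ of finite rank. Define $s_n(\ell):G\times M\to V$ by
$$s_n(\ell)(hb,m)=b^{-1}\ell\big(\iota(h)\,bm\big)\qquad(h\in\bar N_n,\ b\in P),$$
and by $s_n(\ell)(g,m)=0$ for $g$ outside the open and closed set $\bar N_nP$.

**Lemma 2.** *We have $s_n(\ell)\in\mathcal F(M,V)$ and $s_n(\ell)(1,\cdot)=\ell|_M$. In particular, $\mathcal F(M,V)\ne0$ if $M\neq0$ and $V\ne0$.*

*Proof.* Conditions (a) and (c) and the value at $1$ are clear from the formula. Since $V$ is smooth, differentiating (c) gives (b) for $x\in\mathfrak p$. For $i\le d$, $h\in\bar N_n$ and small $t$, we have
$$s_n(\ell)(h\exp(tx_i),m)=\ell\big(\iota(h)e^{tx_i}m\big).$$
This gives (b) for $x_i$ at $h$. So (b) holds at $h$ for all $x$ and $m$. By (c) and (1), it then holds at $hb$ for all $b\in P$. ∎

**Lemma 3.** *Let $f\in\mathcal F(M,V)$. For all sufficiently large $n$, the following holds for every $g\in G_0$: the map $f(g,\cdot)$ extends to an element of $M_n'\otimes V$, and*
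$$1_{gD_n}f=g\,s_n\big(f(g,\cdot)\big).$$
*Hence, for all large $n$, the function $f$ is a finite sum of functions $g\,s_n(\ell\otimes v)$ with $g\in G_0$, $\ell\in M_n'$ and $v\in V$.*

*Proof.* The functions $(g,t)\mapsto f(g\gamma(t),w_j)$ are locally analytic near the compact set $G_0\times\{0\}$. So for large $n$ and every $g\in G_0$, they are convergent power series in $t\in(p^nO_L)^r$, with coefficients in a finite-dimensional subspace of $V$. By (b), these series are
$$f(g\gamma(t),w_j)=\sum_{a\in\mathbb N^r}\frac{t^a}{a!}\,f(g,x^aw_j).$$
Thus $f(g,\cdot)$ has finite rank and is bounded on the vectors $p^{n|a|}x^aw_j$. These span $\Lambda_n$, so $f(g,\cdot)$ extends continuously to $M_n$.

Taking $t\in(p^{n+2}O_L)^d$ shows that the two sides of the asserted identity agree on $g\bar N_n\times W$. Both lie in $\mathcal F$ and are supported on $g\bar N_nP$, so they are equal by (c) and (b). ∎

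**Proof of (ii).** Left exactness in each argument is immediate from Lemma 1. For surjectivity, by Lemma 3 it suffices to lift the functions $s_n(\ell\otimes v)$. Note that $s_n$ is natural in $M$ and $V$.

For a surjection of smooth representations, lift $v$.

For an inclusion $X\subset M$ in $\mathcal O^{\mathfrak p}_{\rm alg}$, we must extend $\ell\in X_n'$ to $M_n$. Since $A_n$ is noetherian, $\Lambda_n\cap X$ is a finitely generated $A_n$-module, and it spans $X$. So the norm of $M$ restricts to a norm equivalent to that of $X$, and $\ell$ extends by Hahn–Banach.

The resulting exact sequences are strict by the open mapping theorem. ∎

## 4. Completions of a simple module and their twists

In this section $M$ is simple, with highest weight $\lambda$ and highest weight vector $m^+$. We use the norm defined by $\Lambda_n=A_nm^+$.

**Lemma 4.** *$M_n$ is a simple $U_n$-module, and $\mathrm{End}_{U_n}(M_n)=K$.*

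*Proof.* Let $\widehat A_n$ be the unit ball of $U_n$. Every element of the unit ball of $M_n$ has the form $\sum_{i\ge0}p^ia_im^+$ with $a_i\in A_n$. So this unit ball is $\widehat A_nm^+$, and $M_n=U_nm^+$. An endomorphism preserves the weight space $Km^+$, so it is a scalar.

Let $0\ne e\in M_n$. We show that $m^+\in U_ne$. Choose $\nu$ with $e_\nu\neq0$. As $M$ is simple, some $u\in U$ of weight $\lambda-\nu$ sends $e_\nu$ to $m^+$. Replacing $e$ by $ue$, we may assume that $e_\lambda=m^+$.

Choose $z\in\mathfrak t$ with $\alpha(z)=1$ for all $\alpha\in\Delta$. Then $\theta=\lambda(z)-z\in U$ acts by $0$ on $M^\lambda$ and by a positive integer on every other weight space. The polynomial
$$\pi_k(X)=\prod_{j=1}^k\Big(1-\frac Xj\Big)=(-1)^k\binom{X-1}{k}$$
takes integer values on $\mathbb Z$, equals $1$ at $0$, and vanishes at $1,\dots,k$. Hence $\pi_k(\theta)e\to m^+$ as $k\to\infty$.

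For large $k$ we therefore have $\pi_k(\theta)e=(1+pa)m^+$ with $a\in\widehat A_n$. The geometric series inverts $1+pa$, so $m^+\in U_ne$. ∎

For $g\in G_0$, let ${}^gM_n$ be the space $M_n$ with $u\in U_n$ acting through $\mathrm{Ad}(g^{-1})u$. This is again a simple $U_n$-module. The next lemma is the key step.

**Lemma 5.** *Suppose that $P$ is maximal for $M$, and fix $k\ge0$. For all sufficiently large $n$ and all $g_1,g_2\in G_0$,*
$${}^{g_1}M_n\cong{}^{g_2}M_n\quad\Longrightarrow\quad g_1D_k=g_2D_k .$$

*Proof.* Let $S_n$ be the set of $g\in G$ for which there is a nonzero linear map $\varphi:M\to M_n$ with
$$\varphi(um)=(\mathrm{Ad}(g)u)\,\varphi(m)\qquad(u\in U,\ m\in M).$$
We say that $\varphi$ *implements* $g$. Such a map is injective because $M$ is simple. Clearly $S_{n+1}\subset S_n$. Put $S=\bigcap_nS_n$.

*Step 1: $PSP=S$, and each $S_n$ is closed.* Let $b\in P$. If $\varphi$ implements $g$, then $\varphi\circ b$ implements $gb$. So $S_nP=S_n$.

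Choose $c\ge0$ with $\mathrm{Ad}(b)(p^c\mathfrak g_0)\subset\mathfrak g_0$, taking $c=0$ if $b\in G_0$. Then $b\Lambda_{n+c}\subset A_n\,bm^+$ is bounded in $M_n$. So $b$ extends to a continuous map $M_{n+c}\to M_n$. Its kernel is closed and $U$-stable, hence zero by Lemma 4. Composing with this map shows that $bS_{n+c}\subset S_n$. Thus $PSP=S$.

By (2), composing with $\iota(h)$ shows that $hS_n\subset S_n$ for $h\in\bar N_n$. Together with the case $c=0$, this gives $H_nS_n=S_n$. So $S_n$ is a union of cosets of an open subgroup, and it is closed.

*Step 2: $S\subset P$.* By the Bruhat decomposition, each double coset of $P$ contains a representative $\dot w$ of a Weyl group element $w$ with $w\alpha>0$ for all $\alpha\in\Delta_P$. Suppose that $\dot w\in S$. By Step 1, it suffices to show that $w=1$.

A map implementing $\dot w$ embeds each $M^\nu$ in $M^{w\nu}$. So $w$ sends weights of $M$ to weights of $M$.

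Let $\alpha\in\Delta\setminus\Delta_P$. Since $P$ is maximal for $M$, we have $\langle\lambda,\alpha^\vee\rangle<0$. By $\mathfrak{sl}_2$-theory, $\lambda-j\alpha$ is then a weight of $M$ for every $j\ge0$. Hence
$$w\lambda-j\,w\alpha\in\lambda-\mathbb N\Delta\qquad\text{for all }j\ge0,$$
which forces $w\alpha>0$. So $w$ sends every simple root to a positive root, and $w=1$.

*Step 3: compactness.* The compact sets $(S_n\cap G_0)\setminus H_kP$ decrease with $n$ and have empty intersection. So $S_n\cap G_0\subset H_kP$ for all large $n$.

For such $n$, an isomorphism ${}^{g_2}M_n\to{}^{g_1}M_n$ restricts on $M$ to a map implementing $g_1^{-1}g_2$. Hence $g_2\in g_1H_kP$, and so $g_1D_k=g_2D_k$. ∎

## 5. Closed subspaces and irreducibility

It is convenient to write the derived action of $\mathfrak g$ on $\mathcal F$ as a right action:
$$(f\cdot x)(g,m)=\frac d{dt}f(\exp(tx)g,m)\Big|_{t=0}.$$
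A closed $G$-stable subspace is $\mathfrak g$-stable. By (1) and (b),
$$(f\cdot u)(g,m)=f\big(g,(\mathrm{Ad}(g^{-1})u)\,m\big)\qquad(u\in U).\tag{3}$$

**Lemma 6.** *Let $\mu\in\mathcal F'$, $g\in G_0$, $v\in V$ and $n\ge0$. There is $e\in M_n$ such that*
$$\mu\big((g\,s_n(\ell\otimes v))\cdot u\big)=\ell\big((\mathrm{Ad}(g^{-1})u)\,e\big)\qquad\text{for all }\ell\in M_n',\ u\in U.$$

*Proof.* Put $\tilde u=\mathrm{Ad}(g^{-1})u$. Evaluating on $g\bar N_n\times M$ and using (2) and (3), we find
$$(g\,s_n(\ell\otimes v))\cdot u=g\,s_n\big((\ell\circ\tilde u)\otimes v\big).$$
So it suffices to treat $u=1$. Replacing $\mu$ by $\mu\circ g$, we may also assume that $g=1$. Extend $\mu$ to $\mathrm{Ind}_P^G(W'\otimes V)$ by Hahn–Banach.

Let $(w_j^*)$ be the basis dual to $(w_j)$. For $a\in\mathbb N^d$, let $\phi_{a,j}\in\mathrm{Ind}_P^G(W'\otimes V)$ be the function supported on $\bar N_nP$ and given on $\bar N_n$ by
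$$\phi_{a,j}(\gamma(t))=(t/p^{n+2})^a\,w_j^*\otimes v.$$
The vectors $m_{a,j}=p^{(n+2)|a|}x^aw_j/a!$ tend to $0$ in $M_n$. By the definition of $s_n$,
$$s_n(\ell\otimes v)=\sum_{a,j}\ell(m_{a,j})\,\phi_{a,j}$$
in the Banach space of power series on $\bar N_n$ with coefficients in $W'\otimes v$. The form $\mu$ is continuous on this space, so the numbers $\mu(\phi_{a,j})$ are bounded. We may therefore take $e=\sum_{a,j}\mu(\phi_{a,j})\,m_{a,j}$. ∎

**Proof of Theorem B.** By Hahn–Banach, an element of $\mathcal F$ lies in $Y$ if it is killed by every $\mu\in\mathcal F'$ that vanishes on $Y$.

*Step 1: if $f\in Y$ and $k\ge0$, then $1_{D_k}f\in Y$.*

Choose $n\ge k$ large enough for Lemmas 3 and 5. Write $f$ as a finite sum
$$f=\sum_ig_i\,s_n(\ell_i\otimes v_i),\qquad g_i\in G_0,\ \ell_i\in M_n',\ v_i\in V.$$
Let $I=\{i:g_iD_k=D_k\}$. Then $1_{D_k}f$ is the part of this sum indexed by $I$.

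Let $\mu\in\mathcal F'$ vanish on $Y$. Lemma 6 gives vectors $e_i\in M_n$ with
$$\sum_i\ell_i\big((\mathrm{Ad}(g_i^{-1})u)\,e_i\big)=\mu(f\cdot u)=0\qquad(u\in U).$$
By continuity, the left side vanishes for all $u\in U_n$.

Consider the semisimple $U_n$-module $E=\bigoplus_i{}^{g_i}M_n$. By Lemma 5, no summand with $i\in I$ is isomorphic to a summand with $i\notin I$. So the projection onto the summands indexed by $I$ commutes with $\mathrm{End}_{U_n}(E)$. By the density theorem, some $u\in U_n$ acts on the vector $(e_i)_i\in E$ as this projection does. Substituting this $u$ gives
$$0=\sum_{i\in I}\ell_i(e_i)=\mu(1_{D_k}f).$$

*Step 2: if $v\in Y(1)$, then $s_n(M_n'\otimes v)\subset Y$ for all large $n$.*

By linearity, we may assume that $v=f(1,m)$ with $f\in Y$ and $m\in M$. Let $n$ be large enough for Lemma 3, and write $f(1,\cdot)=\sum_i\ell_i\otimes v_i$. Then $v=\sum_i\ell_i(m)v_i$, and by Step 1,
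$$\sum_is_n(\ell_i\otimes v_i)=1_{D_n}f\in Y.$$

Let $\mu\in\mathcal F'$ vanish on $Y$, and let $e_i$ be the vector attached to $\mu$, $g=1$ and $v_i$ by Lemma 6. As in Step 1, we have $\sum_i\ell_i(ue_i)=0$ for all $u\in U_n$.

Given $\ell\in M_n'$, apply the density theorem to the $K$-linear map $e\mapsto\ell(e)m$ on $M_n$, as Lemma 4 allows. We obtain $u\in U_n$ with $ue_i=\ell(e_i)m$ for all $i$. Therefore
$$0=\sum_i\ell_i(m)\,\ell(e_i)=\sum_i\ell_i(m)\,\mu\big(s_n(\ell\otimes v_i)\big)=\mu\big(s_n(\ell\otimes v)\big).$$

*Step 3: conclusion.* Let $f\in\mathcal F$ satisfy $f(g,M)\subset Y(g)$ for all $g$. We must show that $f\in Y$.

Fix $g\in G_0$. The subspace $g^{-1}Y$ is closed and $\mathfrak g$-stable, and $(g^{-1}Y)(1)=Y(g)$. Apply Step 2 to $g^{-1}Y$ and to a basis of the finite-dimensional space $f(g,M)$. With Lemma 3, this gives
$$1_{gD_n}f=g\,s_n\big(f(g,\cdot)\big)\in Y\qquad\text{for large }n.$$
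So the discs $D$ with $1_Df\in Y$ cover $G/P$. Since $G/P$ is compact and discs are nested or disjoint, finitely many of them partition $G/P$. Summing over these gives $f\in Y$. ∎

**Proof of (iv).** By (iii), we may replace $(P,V)$ by $(Q,\mathrm{ind}_P^QV)$ and so assume that $P$ is maximal for $M$.

Suppose that $\mathcal F(M,V)$ is topologically irreducible. Then $M$ and $V$ are nonzero. By (ii) and Lemma 2, a nonzero proper subobject of $M$ or of $V$ would give a nonzero proper closed subrepresentation. So $M$ is simple and $V$ is irreducible.

Conversely, suppose that $M$ is simple and $V$ is irreducible. Then $\mathcal F(M,V)\neq0$ by Lemma 2. Let $Y$ be a nonzero closed subrepresentation. Since $Y$ is stable under left translation, $Y(g)$ is independent of $g$, and it is nonzero. It is $P$-stable, because (c) gives
$$b\,f(1,m)=f(b^{-1},bm)\qquad(b\in P).$$
Hence $Y(g)=V$ for all $g$, and Theorem B gives $Y=\mathcal F(M,V)$. ∎

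This completes the proof of Theorem A.

**Remark.** Let $M$ be simple, $P$ maximal for $M$, and $V=K$ trivial. Theorem B then says that a closed $\mathfrak g$-stable subspace consists of all functions in $\mathcal F(M,K)$ supported on some open subset of $G/P$. Since $G_0$ acts transitively on $G/P$, the representation $\mathcal F(M,K)$ is already topologically irreducible under $G_0$. This recovers [OS, Theorem 5.3(ii)], again for every $p$.

## References

[AH] N. Abe and F. Herzig, *On the irreducibility of $p$-adic Banach principal series of $p$-adic reductive groups*, arXiv:2303.13287.

[AgS] S. Agrawal and M. Strauch, *From category $\mathcal O^\infty$ to locally analytic representations*, arXiv:2011.12370.

[ArS] K. Ardakov and T. Schmidt, *Irreducibility results for equivariant $\mathcal D$-modules on rigid analytic spaces*, arXiv:2501.07667.

[Em] M. Emerton, *Jacquet modules of locally analytic representations of $p$-adic reductive groups II. The relation to parabolic induction*, preprint.

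[Fe] C. T. Féaux de Lacroix, *Einige Resultate über die topologischen Darstellungen $p$-adischer Liegruppen auf unendlich dimensionalen Vektorräumen über einem $p$-adischen Körper*, Schriftenreihe Math. Inst. Univ. Münster, 3. Serie, Heft 23, 1999.

[Fr] H. Frommer, *The locally analytic principal series of split reductive groups*, preprint, Münster, 2003.

[Hu] J. E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, Graduate Studies in Mathematics 94, AMS, 2008.

[Ja] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

[La] S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.

[OS] S. Orlik and M. Strauch, *On Jordan–Hölder series of some locally analytic representations*, J. Amer. Math. Soc. 28 (2015), 99–157; arXiv:1001.0323.

[OS10] S. Orlik and M. Strauch, *On the irreducibility of locally analytic principal series representations*, Represent. Theory 14 (2010), 713–746.

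[OS14] S. Orlik and M. Strauch, *Category $\mathcal O$ and locally analytic representations*, arXiv:1412.5270.

[Pr] D. Prasad, *Locally algebraic representations of $p$-adic groups*, appendix to P. Schneider and J. Teitelbaum, *$U(\mathfrak g)$-finite locally analytic representations*, Represent. Theory 5 (2001), 111–128.

[Sc] P. Schneider, *Nonarchimedean Functional Analysis*, Springer, 2002.

[ST] P. Schneider and J. Teitelbaum, *Locally analytic distributions and $p$-adic representation theory, with applications to $\mathrm{GL}_2$*, J. Amer. Math. Soc. 15 (2002), 443–468.

[St] I. Stanciu, *Primitive ideals in the affinoid enveloping algebras of semisimple Lie algebras*, arXiv:2103.16906.
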